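\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}

\title{A Short Proof of the Converse Lyapunov-Krasovskii Theorem for
Neutral Functional Differential Equations in Hale's Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Pepe and Karafyllis that
characterizes the uniform global asymptotic stability of time-invariant
neutral systems in Hale's form by a locally Lipschitz Lyapunov-Krasovskii
functional. Both implications are proved, under the original hypotheses.
The functional is a single supremum along the solution, built from an
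explicit function of the settling time. One inequality shows that it is
finite and Lipschitz on bounded sets. The proof needs no $\mathcal{KL}$
estimate, no Sontag or Massera lemma, and no series of truncated functionals.
\end{abstract}

\section{Introduction}

In (Pepe \& Karafyllis, 2012), uniform global asymptotic stability is
characterized by Lyapunov-Krasovskii functionals for neutral systems with a
linear, strongly stable difference operator and a right-hand side that is
Lipschitz on bounded sets. The local result goes back to (Cruz \& Hale,
1970). Converse theorems for the input-to-state stability of neutral systems
can be found in (Pepe, Karafyllis \& Jiang, 2017, Efimov \& Fridman, 2020),
and the classical converse theory is surveyed in (Kellett, 2015).

The difficulty in a global converse theorem is to make the functional
Lipschitz. In infinite dimensions the established construction is the one in
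(Karafyllis \& Jiang, 2011, Theorem 3.4), also used in (Mironchenko \& Wirth,
2019) and, recently and for a wide class of control systems, in (Bachmann \&
Mironchenko, 2026). Stability is first expressed by a $\mathcal{KL}$ estimate.
The lemma in (Sontag, 1998, Proposition 7) makes this estimate exponential
after a change of scale, and the scale is replaced by a Lipschitz minorant.
The cut-offs $z\mapsto\max\{0,z-1/k\}$ then give a sequence of suprema, each
with a finite time horizon on bounded sets. Finally these are summed, with
weights fitted to their Lipschitz constants, and the required properties are
verified for the series. This construction is our point of comparison. The
note (Pepe \& Karafyllis, 2012) contains statements only, and its extended
version (Pepe \& Karafyllis, 2013) was not consulted.

In this paper all of these steps are replaced by the formula
\[
V(\phi)=\sup_{t\ge0}\ e^{t}\int_0^{\|x_t(\phi)\|}e^{-T(r)^2}\,dr ,
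\]
where $T(r)$ is the time after which all solutions issuing from the ball of
radius $1/r$ remain in the open ball of radius $r$. Exponentially weighted
suprema along solutions are classical (see Yoshizawa, 1966, Teel \& Praly,
2000). The idea of a scale so flat that it offsets the divergence of nearby
solutions is due to Massera (see Massera, 1949, Massera, 1956), and a scale
containing the exponential of minus a settling time occurs in Zubov's method
(see Hahn, 1967, Kellett, 2015, Section 5). The contribution here is the
particular scale above, which makes the single supremum Lipschitz on every
ball at once. The radius $1/r$ lets one function $T$ serve all balls, and the
square defeats every exponential rate of divergence. The sufficiency part
follows classical lines (see Cruz \& Hale, 1970, Hale \& Lunel, 1993,
Section 9.8) and is also proved in full.

\medskip\noindent
{\bf Notations.} We write $\R^+=[0,+\infty)$, and $|\cdot|$ for the Euclidean
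norm and the matrix norm it induces. Given $\Delta>0$, $\C$ is the space of
continuous maps $[-\Delta,0]\to\R^n$ with the supremum norm $\|\cdot\|$, and
$\C_H=\{\phi\in\C:\|\phi\|\le H\}$. The segment $x_t\in\C$ of a continuous
function $x$ is $x_t(s)=x(t+s)$. A map on $\C$ is Lipschitz on bounded sets
if it is Lipschitz on each $\C_H$, and locally Lipschitz if it is Lipschitz
near each point. The class $\K$ consists of the continuous, strictly
increasing maps $\R^+\to\R^+$ vanishing at $0$, and $\K_\infty$ of the
unbounded ones among them.

\medskip\noindent
{\bf Acronyms.} NFDE abbreviates neutral functional differential equation,
and GAS abbreviates globally asymptotically stable.

\section{NFDEs and the Converse Lyapunov-Krasovskii Theorem for the 0-GAS
Property}

The object of study is the NFDE
\begin{equation}\label{nfde}
\frac{d}{dt}\D x_t=f(x_t),\quad t\ge0,\qquad x_0=\phi\in\C,\qquad
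\D\phi=\phi(0)-\sum_{j=1}^pA_j\phi(-\Delta_j),
\end{equation}
where $A_j\in\R^{n\times n}$, $0<\Delta_j\le\Delta$, the operator $\D$ is
strongly stable, and $f:\C\to\R^n$ is Lipschitz on bounded sets with
$f(0)=0$. Put $d=1+\sum_j|A_j|$, so that $|\D\phi|\le d\|\phi\|$. A solution
is a continuous function $x:[-\Delta,b)\to\R^n$, $0<b\le+\infty$, with
$x_0=\phi$ and
\begin{equation}\label{int}
x(t)=\D\phi+\sum_{j=1}^pA_jx(t-\Delta_j)+\int_0^tf(x_s)\,ds,
\qquad 0\le t<b.
\end{equation}
Two textbook facts about (\ref{nfde}) are used without proof.
\begin{itemize}
\item[a)] Each $\phi\in\C$ determines a unique maximal solution (see Hale \&
Lunel, 1993, Section 2.8). Its segments are written $x_t(\phi)$. By
uniqueness, $x_t(x_h(\phi))=x_{t+h}(\phi)$ and $x_t(0)=0$.
\item[b)] A strongly stable $\D$ is in particular stable, so there are
$M,a>0$ such that, for every $t\ge0$ and every continuous
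$y:[-\Delta,t]\to\R^n$,
\begin{equation}\label{stableD}
\|y_t\|\le Me^{-at}\|y_0\|+M\max_{0\le s\le t}|\D y_s|
\end{equation}
(see Hale \& Lunel, 1993, Chapter 9, Theorem 3.5). This fact is needed only
for sufficiency.
\end{itemize}

\begin{definition}\label{gas}
System (\ref{nfde}) is $0$-GAS if all its maximal solutions are defined for
all $t\ge0$ and:
\begin{itemize}
\item[i)] to each $\epsilon>0$ there corresponds $\delta>0$ such that
$\phi\in\C_\delta$ implies $|x(t)|<\epsilon$ for $t\ge0$, and $\delta$ can be
made as large as desired by taking $\epsilon$ large;
\item[ii)] to each $H,\epsilon>0$ there corresponds $t_*>0$ such that
$\phi\in\C_H$ implies $|x(t)|<\epsilon$ for $t\ge t_*$.
\end{itemize}
\end{definition}

The derivative in Driver's form of a locally Lipschitz $V:\C\to\R^+$ is
\[
D^+V(\phi)=\limsup_{h\to0^+}\frac{V(\phi_h)-V(\phi)}{h},
\]
where
\[
\phi_h(s)=\begin{cases}
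\phi(s+h),& -\Delta\le s\le-h,\\
\D\phi+(s+h)f(\phi)-\D\phi^\star_{s+h}+\phi(0),& -h<s\le0,
\end{cases}
\]
and $\phi^\star_\theta(s)=\phi(\min\{s+\theta,0\})$ for $s\in[-\Delta,0]$.

The result to be proved is the following.

\begin{theorem}[Pepe \& Karafyllis, 2012, Theorem 1]\label{main}
System (\ref{nfde}) is $0$-GAS if and only if some locally Lipschitz
$V:\C\to\R^+$ and some $\alpha_1,\alpha_2\in\K_\infty$, $\alpha_3\in\K$
satisfy, for every $\phi\in\C$,
\begin{align}
&\alpha_1(|\D\phi|)\le V(\phi)\le\alpha_2(\|\phi\|),\label{c1}\\
&D^+V(\phi)\le-\alpha_3(|\D\phi|).\label{c2}
\end{align}
\end{theorem}

\section{Proof of the Theorem}

\subsection{Two Standard Lemmas}

The first lemma is from (Driver, 1962, Pepe, 2007). The second is Lipschitz
dependence on the initial state, obtained with the weighted norm of
(Bielecki, 1956).

\begin{lemma}\label{driver}
If $V:\C\to\R^+$ is locally Lipschitz, then for every $\phi\in\C$
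\[
D^+V(\phi)=\limsup_{h\to0^+}\frac{V(x_h(\phi))-V(\phi)}{h}.
\]
\end{lemma}

\begin{IEEEproof}
Let $x$ be the solution from $\phi$, and let $h<\min_j\Delta_j$ be small. The
segments $\phi_h$ and $x_h$ agree on $[-\Delta,-h]$. For $0<\theta\le h$, the
definition of $\phi_h$ reads
\[
\phi_h(\theta-h)=\D\phi+\sum_jA_j\phi(\theta-\Delta_j)+\theta f(\phi).
\]
Comparison with (\ref{int}) at $t=\theta$ gives
$\|x_h-\phi_h\|\le\int_0^h|f(x_s)-f(\phi)|\,ds=o(h)$. Since $x_h\to\phi$ and
$V$ is Lipschitz near $\phi$, we get $V(x_h)-V(\phi_h)=o(h)$.
\end{IEEEproof}

\begin{lemma}\label{lip}
If (\ref{nfde}) is $0$-GAS, then for each $H>0$ there is $\lambda>0$ with
\[
\|x_t(\phi)-x_t(\psi)\|\le4d\,e^{\lambda t}\|\phi-\psi\|,\qquad
\phi,\psi\in\C_H,\quad t\ge0.
\]
\end{lemma}

\begin{IEEEproof}
By i) in Definition \ref{gas}, the segments of all solutions issuing from
$\C_H$ lie in one ball. Let $L$ be a Lipschitz constant of $f$ on that ball,
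and take $\lambda$ so large that
$\sum_j|A_j|e^{-\lambda\Delta_j}+L/\lambda\le1/2$. Let $y$ be the difference
of the two solutions, fix $t$, and put
$m=\max_{0\le s\le t}e^{-\lambda s}\|y_s\|$. For $0\le s\le t$, (\ref{int})
yields
\[
|y(s)|\le d\|y_0\|+\sum_j|A_j|\bigl(\|y_0\|+me^{\lambda(s-\Delta_j)}\bigr)
+\frac{L}{\lambda}me^{\lambda s}\le2d\|y_0\|+\frac m2e^{\lambda s}.
\]
The last expression is nondecreasing in $s$ and is at least $\|y_0\|$, so it
also bounds $\|y_s\|$. Hence $m\le2d\|y_0\|+m/2$, that is, $m\le4d\|y_0\|$.
\end{IEEEproof}

\subsection{Necessity}

Assume that (\ref{nfde}) is $0$-GAS. For $r>0$ let
\[
T(r)=\sup\{t\ge0:\ \|x_t(\phi)\|\ge r\ \text{for some }\phi\in\C_{1/r}\},
\qquad \sup\emptyset=0.
\]
By ii) in Definition \ref{gas}, with $H=1/r$ and $\epsilon=r$, we have
$T(r)\le t_*+\Delta<+\infty$. The set above shrinks as $r$ grows, so $T$ is
nonincreasing. Put $g(0)=0$ and $g(r)=e^{-T(r)^2}\in(0,1]$ for $r>0$, and
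define
\begin{equation}\label{V}
G(u)=\int_0^ug(r)\,dr,\qquad
V(\phi)=\sup_{t\ge0}\ e^tG(\|x_t(\phi)\|).
\end{equation}
Since $g$ is nondecreasing and is positive on $(0,+\infty)$, we have
$G\in\K_\infty$ and
\begin{equation}\label{convex}
G(u)\le G(v)+g(u)|u-v|,\qquad u,v\ge0.
\end{equation}

\smallskip\noindent
{\it Step 1: $V$ is finite and Lipschitz on bounded sets.}
Fix $H>0$ and let $\tau=T(1/H)$. The key inequality is
\begin{equation}\label{key}
g(\|x_t(\phi)\|)\le e^{\tau^2-t^2},\qquad\phi\in\C_H,\quad t\ge0.
\end{equation}
To see it, write $r=\|x_t(\phi)\|$. If $t\le\tau$ or $r=0$, it is trivial.
Otherwise $t>T(1/H)$ forces $0<r<1/H$. Then $\phi\in\C_{1/r}$, so $\phi$
itself shows that $T(r)\ge t$, and $g(r)\le e^{-t^2}$.

For $\phi,\psi\in\C_H$ and $t\ge0$, (\ref{convex}), (\ref{key}) and Lemma
\ref{lip} give
\[
e^tG(\|x_t(\phi)\|)\le e^tG(\|x_t(\psi)\|)
+4d\,e^{\tau^2+(\lambda+1)t-t^2}\|\phi-\psi\|.
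\]
Taking suprema over $t$, we obtain
\[
V(\phi)\le V(\psi)+4d\,e^{\tau^2+(\lambda+1)^2/4}\|\phi-\psi\|.
\]
As $V(0)=0$, the choice $\psi=0$ shows that $V$ is finite on $\C_H$. By
symmetry in $\phi,\psi$, it is Lipschitz there.

\smallskip\noindent
{\it Step 2: the bounds (\ref{c1}).}
The term $t=0$ in (\ref{V}) gives
\[
V(\phi)\ge G(\|\phi\|)\ge\alpha_1(|\D\phi|),\qquad \alpha_1(s)=G(s/d).
\]
The least Lipschitz constant $\ell(H)$ of $V$ on $\C_H$ is nondecreasing in
$H$, and $V(\phi)\le\ell(\|\phi\|)\|\phi\|$. So the upper bound holds with the
$\K_\infty$ function $\alpha_2(s)=s+\int_0^{2s}\ell(H)\,dH$.

\smallskip\noindent
{\it Step 3: the decay (\ref{c2}).}
For $h>0$,
\[
V(x_h(\phi))=e^{-h}\sup_{t\ge h}\ e^tG(\|x_t(\phi)\|)\le e^{-h}V(\phi).
\]
By Lemma \ref{driver}, $D^+V(\phi)\le-V(\phi)\le-\alpha_1(|\D\phi|)$, which
is (\ref{c2}) with $\alpha_3=\alpha_1$. \hfill$\blacksquare$

\begin{remark}
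The functional (\ref{V}) does more than Theorem \ref{main} asks: it is
Lipschitz on bounded sets, it dominates a $\K_\infty$ function of the full
norm $\|\phi\|$, and it satisfies $D^+V\le-V$. The series construction
recalled in the Introduction also provides such properties.
\end{remark}

\subsection{Sufficiency}

Assume (\ref{c1}) and (\ref{c2}), and let $x$ be the maximal solution from
$\phi$, defined up to time $b$.

\smallskip\noindent
{\it Step 1: global existence and property i).}
The function $t\mapsto V(x_t)+\int_0^t\alpha_3(|\D x_s|)\,ds$ is continuous.
By Lemma \ref{driver} and (\ref{c2}), its upper right Dini derivative is
nonpositive at every point of $[0,b)$, so it is nonincreasing. Thus
\begin{equation}\label{budget}
\alpha_1(|\D x_t|)+\int_0^t\alpha_3(|\D x_s|)\,ds\le\alpha_2(\|\phi\|),
\qquad0\le t<b.
\end{equation}
Together with (\ref{stableD}), this gives
\begin{equation}\label{bound}
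\|x_t\|\le\sigma(\|\phi\|),\qquad\text{where }\
\sigma(s)=Ms+M\alpha_1^{-1}(\alpha_2(s)),\quad\sigma\in\K_\infty.
\end{equation}
In particular $f(x_t)$ is bounded. If $b$ were finite, the right-hand side of
(\ref{int}) would have a limit as $t\to b^-$, because all $\Delta_j$ are
positive. The solution could then be restarted from $x_b$, against
maximality. So $b=+\infty$, and i) holds with
$\delta=\sigma^{-1}(\epsilon/2)$.

\smallskip\noindent
{\it Step 2: property ii).}
Fix $H,\epsilon>0$ and let $\delta=\sigma^{-1}(\epsilon/2)$. Let $B>0$ bound
$|f|$ on $\C_{\sigma(H)}$, choose $S>0$ with $Me^{-aS}\sigma(H)\le\delta/2$,
and put
\[
\eta=\frac{\delta}{4M},\qquad P=S+\frac\eta B,\qquad
c=\frac\eta B\,\alpha_3(\eta)>0.
\]
Let $\phi\in\C_H$, and suppose that $\|x_{t+S}\|>\delta$ for some $t\ge0$. By
(\ref{stableD}) applied to $x(t+\cdot)$, there is $s\in[t,t+S]$ with
$|\D x_s|\ge2\eta$. Since $|\frac{d}{du}\D x_u|\le B$, we have
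$|\D x_u|\ge\eta$ for $u\in[s,s+\eta/B]$. Hence
\[
\int_t^{t+P}\alpha_3(|\D x_u|)\,du\ge c.
\]
Take an integer $N>\alpha_2(H)/c$. By (\ref{budget}), this inequality cannot
hold for all of $t=0,P,\dots,(N-1)P$. So $\|x_{t_0}\|\le\delta$ at some time
$t_0\le NP$. Applying (\ref{bound}) to the initial state $x_{t_0}$ gives
$|x(t)|\le\epsilon/2$ for all $t\ge NP$. As $NP$ depends only on $H$ and
$\epsilon$, property ii) holds. \hfill$\blacksquare$

\section{Conclusions}

The Lyapunov-Krasovskii characterization of the $0$-GAS property for NFDEs in
Hale's form has been proved with one explicit functional, whose regularity
comes from the inequality (\ref{key}). The results on exponential and
input-to-state stability in (Pepe \& Karafyllis, 2012) have not been treated.
The construction uses only the semigroup property, uniform attractivity of
the origin on balls, and an estimate of the type in Lemma \ref{lip}. It
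therefore applies to any semiflow on a normed space that fixes the origin and
has these properties, the derivative of $V$ being taken along solutions.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Bachmann, P., \& Mironchenko, A. (2026). Converse Lyapunov theorem for
input-to-state stability of infinite-dimensional systems. arXiv:2611.12601.

Bielecki, A. (1956). Une remarque sur la m\'ethode de
Banach-Cacciopoli-Tikhonov dans la th\'eorie des \'equations
diff\'erentielles ordinaires. {\it Bull. Acad. Polon. Sci. Cl. III}, 4,
261--264.

Cruz, M. A., \& Hale, J. K. (1970). Stability of functional differential
equations of neutral type. {\it J. Differential Equations}, 7, 334--355.

Driver, R. D. (1962). Existence and stability of solutions of a
delay-differential system. {\it Arch. Rational Mech. Anal.}, 10, 401--426.

Efimov, D., \& Fridman, E. (2020). Converse Lyapunov-Krasovskii theorem for
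ISS of neutral systems in Sobolev spaces. {\it Automatica}, 118, 109042.

Hahn, W. (1967). {\it Stability of Motion}. Springer.

Hale, J. K., \& Verduyn Lunel, S. M. (1993). {\it Introduction to Functional
Differential Equations}. Springer.

Karafyllis, I., \& Jiang, Z.-P. (2011). {\it Stability and Stabilization of
Nonlinear Systems}. Springer.

Kellett, C. M. (2015). Classical converse theorems in Lyapunov's second
method. {\it Discrete Contin. Dyn. Syst. Ser. B}, 20(8). arXiv:1502.04809.

Massera, J. L. (1949). On Liapounoff's conditions of stability. {\it Ann. of
Math.}, 50, 705--721.

Massera, J. L. (1956). Contributions to stability theory. {\it Ann. of
Math.}, 64, 182--206.

Mironchenko, A., \& Wirth, F. (2019). Non-coercive Lyapunov functions for
infinite-dimensional systems. {\it J. Differential Equations}, 266,
7038--7072. arXiv:1612.06575.

Pepe, P. (2007). On Liapunov-Krasovskii functionals under Carath\'eodory
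conditions. {\it Automatica}, 43, 701--706.

Pepe, P., \& Karafyllis, I. (2012). Converse Lyapunov-Krasovskii theorems for
systems described by neutral functional differential equation in Hale's form.
arXiv:1206.3504.

Pepe, P., \& Karafyllis, I. (2013). Converse Lyapunov-Krasovskii theorems for
systems described by neutral functional differential equations in Hale's
form. {\it Internat. J. Control}, 86, 232--243.

Pepe, P., Karafyllis, I., \& Jiang, Z.-P. (2017). Lyapunov-Krasovskii
characterization of the input-to-state stability for neutral systems in
Hale's form. {\it Systems Control Lett.}, 102, 48--56.

Sontag, E. D. (1998). Comments on integral variants of ISS. {\it Systems
Control Lett.}, 34, 93--100.

Teel, A. R., \& Praly, L. (2000). A smooth Lyapunov function from a
class-$\mathcal{KL}$ estimate involving two positive semidefinite functions.
{\it ESAIM Control Optim. Calc. Var.}, 5, 313--367.

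Yoshizawa, T. (1966). {\it Stability Theory by Liapunov's Second Method}.
Mathematical Society of Japan.

\endgroup
\end{document}
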